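\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Eff}{\mathcal E}
\newcommand{\Emp}{\mathcal E^{\mathrm{mp}}}
\DeclareMathOperator{\val}{val}

\title{\bfseries Unrestricted Optimal Design of Large Networks\\ under Node Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A planner pays for links among $n$ nodes, each of which then survives independently with probability $p$. Benefits decay by a factor $\delta$ with each step of distance. Lombardi, Ciardiello, and Liu find the best complete multipartite network in $O(n^4)$ operations. We solve the problem over all networks in $O(n)$ operations when $\delta\le3/4$ and $n$ is large. Every optimal network is then complete multipartite, unless the link cost lies in an interval of length $O((1-p)^n)$. Inside that interval only a bounded number of nodes deviate from this structure, and for small $p$ none do. The constant $3/4$ is sharp, and the interval cannot be removed. For all parameter values, we also show that the best complete multipartite networks belong to a fixed list of at most $2n$ networks, so that the restricted problem always takes $O(n)$ operations.
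\end{abstract}

\section{Introduction}

A network that must be built before failures occur needs redundant routes, and these routes are costly. \citet{LCL} study this trade-off in the connections model of \citet{JW}, with nodes that fail independently. Their main result (Theorem~7) is a dynamic program that maximizes welfare over complete multipartite networks in $O(n^4)$ arithmetic operations.

The planner, however, may build any network. \citet{LCL} identify the unrestricted optimum at the two ends of the cost range. In between, they give conditions under which their class contains the optimum for $n\le6$, and they check one pair $(p,\delta)$ numerically for $n\le9$. This leaves two questions. Is the best complete multipartite network optimal when there are many nodes? And can the true optimum be computed efficiently?

\paragraph{Contribution of the paper.} We answer both questions for $\delta\le3/4$ and show that the answer to the first changes beyond this value.

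\textbf{Structure of optimal networks.}
Fix $p$ and $\delta\le3/4$, and let $n$ be large. Outside an exponentially short interval of link costs, every welfare-optimal network is exactly complete multipartite. Inside it, the same holds after a bounded number of nodes is set aside. For small $p$ there are no exceptional costs (Theorem~\ref{thm:main}).

\textbf{Sharpness.}
If $\delta p>3/4$, no complete multipartite network is optimal on an interval of costs whose length grows linearly in $n$. Two further examples show that the exceptional interval is needed, and that the relevant measure of size is the expected number $np$ of survivors (Theorem~\ref{thm:sharp}).

\textbf{Exact design.}
For all parameters, the restricted problem can be solved at every link cost simultaneously in $O(n)$ operations. In the range of Theorem~\ref{thm:main}, so can the unrestricted problem (Theorem~\ref{thm:alg}).

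Section~\ref{sec:lit} discusses earlier work, and Sections~\ref{sec:model} and~\ref{sec:classes} set up the problem. Section~\ref{sec:unres} treats arbitrary networks. Section~\ref{sec:res} treats the restricted class and gives the algorithm. Section~\ref{sec:end} lists what remains open. The proofs are in Appendix~\ref{app}.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{LCL}, from which we take the model, the use of upper concave envelopes, and the notion of a quotient network. They prove that the restriction costs nothing for $n=4$, for $n=5$ if $p(1+10\delta)<5$, and for $n=6$ under a similar condition. For general $n$, they determine the optimum up to and slightly beyond the cost at which the complete network ceases to be optimal, and on the range where the star or the empty network is optimal. We know of no earlier polynomial-time method for the unrestricted problem over the whole cost range.

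Extremal graph theory offers a worst-case counterpart. \citet{BE} show that, for $n\ge2k$, the complete bipartite graph with a class of size $k$ has the fewest edges among graphs in which nonadjacent vertices have at least $k$ common neighbors. Our objective is an expectation, and it also rewards paths of length three or more. These paths produce the threshold $3/4$.

Complete multipartite optima are often obtained by the symmetrization of \citet{Zykov}; see \citet{ST} and \citet{LPSS}. Here additional common neighbors have diminishing returns, so symmetrization may lower welfare, and we use it only for small $p$. Our main argument follows the stability method of \citet{Sim}, in which an approximate structure is found first and then shown to be exact.

Finally, the restricted problem divides a resource among identical activities with convex--concave returns. Continuous problems of this kind are studied by \citet{Gin} and \citet{BGZ}. It is a familiar principle there that all active projects but at most one have the same size. Theorem~\ref{thm:list} is an integer version of that principle.

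\section{The Model}\label{sec:model}

A network $g$ is a set of links on $n$ nodes. Nodes survive independently with probability $p\in(0,1)$. We write
\[
q=1-p,\qquad r=1/q.
\]
For survivors $x$ and $y$, let $d(x,y)$ be their distance in the network induced by the survivors. Given a decay factor $\delta\in(0,1)$ and a cost $c>0$ for each end of a link, welfare is
\[
W(g)=\mathbb E\Bigl[\sum_{x\ne y}\delta^{d(x,y)}\Bigr]-2c|g|,
\]
where the sum is over ordered pairs of survivors and $\delta^\infty=0$.

\section{Network Classes and the Optimization Problems}\label{sec:classes}

\subsection{Complete Multipartite Networks}

We describe $g$ by its complement $H$. Throughout, \emph{links} belong to $g$ and \emph{edges} belong to $H$, so an edge is a missing link.

\begin{definition}[Cells]
A \emph{cell} is a component of $H$ that is a complete graph. A network is \emph{complete multipartite} if every node lies in a cell. Such a network is \emph{balanced} if its cell sizes differ by at most one. It is a \emph{quotient network} if at most one cell is smaller than the largest.
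\end{definition}

Let $\Eff$ be the set of maximizers of $W$ among all networks, and $\Emp$ the set of maximizers among complete multipartite networks. The two sets coincide exactly when every member of $\Eff$ is complete multipartite.

\subsection{Welfare in Terms of Missing Links}

Let $N_x$ consist of $x$ and its neighbors in $H$, and let $h_x=|N_x|$. For an edge $e=xy$, put $U_e=N_x\cup N_y$ and $u_e=|U_e|$. The nodes outside $U_e$ are those linked to both $x$ and $y$. The $u_e-h_x$ nodes of $N_y\setminus N_x$ are linked to $x$ but not to $y$. We call them the \emph{private nodes} of $x$ for this edge.

\begin{definition}[Loss and value]
For an edge $e=xy$, let
\[
L_e=1-\mathbb E\bigl[\delta^{d(x,y)-2}\bigm| x,y\text{ survive and all nodes outside }U_e\text{ fail}\bigr].
\]
The \emph{loss} of $e$ is $\ell_e=r^{u_e}L_e$, and its \emph{value} is $\lambda-\ell_e$, where $\lambda$ is defined by
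\begin{equation}\label{eq:lambda}
c=p^2\bigl[\delta-\delta^2+\delta^2q^n\lambda\bigr].
\end{equation}
We write $F(H)$ for the total value of all edges, and $\val(A)$ for the total value of the edges that meet a set $A$ of nodes.
\end{definition}

\begin{lemma}\label{lem:F}
$W(g)=n(n-1)(p^2\delta-c)+2p^2\delta^2q^nF(H)$.
\end{lemma}

We therefore call $H$ \emph{optimal} if it maximizes $F$ on its node set for the given $p,\delta,\lambda$. The loss $\ell_e$ depends only on the graph induced on $U_e$. Hence $F$ is additive over components, and any union of components of an optimal graph is optimal. A cell of size $a$ has total value
\[
\Gamma(a)=\binom a2(\lambda-r^a)=\frac a2 f(a),\qquad\text{where } f(a)=(a-1)(\lambda-r^a).
\]

\begin{lemma}[Losses]\label{lem:loss}
Let $e=xy$ be an edge and $u=u_e$.
\begin{enumerate}
\item We have $0\le1-L_e\le\delta(1-q^{u-h_x})(1-q^{u-h_y})$. The factor $\delta$ may be replaced by $\delta^2$ if no private node of $x$ is linked to a private node of $y$. In particular,
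\[
r^{h_x}+(1-\delta)(r^u-r^{h_x})\le\ell_e\le r^u.
\]
\item If $z\in N_x\setminus\{x,y\}$, then $\ell_e(H-z)+pr^{h_x}\le\ell_e(H)\le r\,\ell_e(H-z)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Replacement]\label{lem:rep}
If $H$ is optimal, then $\ell_e\le\lambda$ for every edge, and $\val(A)\ge\Gamma(a)$ for every set $A$ and every integer $0\le a\le|A|$.
\end{lemma}

If $\lambda\le r^2$, these lemmas force $u_e=2$ for every edge of an optimal graph, so every node lies in a cell. Suppose from now on that $\lambda>r^2$. Since
\begin{equation}\label{eq:df}
f(a+1)-f(a)=\lambda-r^{a+1}\bigl(1+(a-1)p\bigr),
\end{equation}
the function $f$ is strictly concave on the positive integers. Its smallest maximizer $s\ge2$ is the \emph{ideal cell size}. It depends only on $p$ and $\lambda$, and it satisfies
\begin{equation}\label{eq:s}
r^s\bigl(1+(s-2)p\bigr)<\lambda\le r^{s+1}\bigl(1+(s-1)p\bigr)\le r^{2s+1}.
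\end{equation}

\section{Welfare Optimality in the Unrestricted Network Space}\label{sec:unres}

The analysis depends on $ps$, the expected number of survivors in an ideal cell. We treat large and bounded values of $ps$ in turn and then combine the two cases.

\subsection{Cells with Many Survivors}

We first measure long paths in units of common neighbors. Let $\bar q(\cdot)$ be the piecewise linear interpolation of $a\mapsto q^a$ between integers. The \emph{credit} of an edge $e$ is the number $\rho_e\ge0$ with $\bar q(\rho_e)=L_e$. Thus the paths of length at least three between the ends of $e$ are worth $\rho_e$ additional common neighbors.

\begin{lemma}[Credit]\label{lem:credit}
Let $\delta\le3/4$ and $\delta p\le\beta<3/4$. Let the ends of an edge $e$ have $k$ private nodes in total.
\begin{enumerate}
\item If one end has no private node, then $\rho_e=0$. If one end has exactly one, then $\rho_e\le\delta(1-q^{k-1})$, with $\delta^2$ in place of $\delta$ under the condition in Lemma~\ref{lem:loss}(i).
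\item We have $\rho_e\le\gamma\max\{k,3\}/4$, where $\gamma\in[80/81,1)$ depends only on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:large}
For every $\beta<3/4$ there is $K_1$ such that $\Eff=\Emp$ whenever $\delta\le3/4$, $\delta p\le\beta$, and $ps\ge K_1$.
\end{proposition}

The proof locates a set of about $s$ nodes that is almost a cell. It then shows that the credits created by any imperfections of this set are too small to pay for them.

\subsection{Cells with Few Survivors}

\begin{proposition}\label{prop:small}
For every $K_1$ there is $K_2$ such that $\Eff=\Emp$ whenever $\delta\le3/4$, $ps\le K_1$, $p\le1/K_2$, and $np\ge K_2$.
\end{proposition}

\subsection{What the Restriction Costs in Large Networks}

Write $c_k=p^2[\delta-\delta^2+\delta^2q^{n-k}]$ for the cost at which $\lambda=r^k$. The cost $c_2$ is the threshold $c_{\mathrm{low}}$ of \citet{LCL}, up to which the complete network is optimal.

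\begin{theorem}\label{thm:main}
For every $\beta<3/4$ there is a constant $K$ such that the following hold whenever $\delta\le3/4$, $\delta p\le\beta$, and $np\ge K$.
\begin{enumerate}
\item $\Eff=\Emp$ for every $c\notin(c_2,c_K)$.
\item If $p\le1/K$, then $\Eff=\Emp$ for every $c>0$.
\item For every $c>0$, each welfare-optimal network has at most $K$ nodes outside its cells.
\end{enumerate}
\end{theorem}

Taking $\beta=3p/4$ shows that the theorem covers every fixed $p\in(0,1)$ and $\delta\le3/4$ once $n$ is large. For fixed $\delta<3/4$, taking $\beta=\delta$ makes $K$ independent of $p$. The next result shows that the bound on $\delta$, the exceptional interval, and the condition on $np$ are all needed.

\begin{theorem}\label{thm:sharp}
No complete multipartite network is welfare-optimal in the following cases, where $c$ is given by \eqref{eq:lambda}.
\begin{enumerate}
\item $\delta p>3/4$, the ratio $\nu=q^n\lambda/n$ lies in a fixed compact subinterval of $\bigl(2pq(1-\delta p),\,pq/2\bigr)$, and $n$ is large.
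\item $\delta p>(17-4p)/25$, $n\in\{5,8,11,\dots\}$, and $\lambda=r^4\bigl[q+p(13-p)/5\bigr]$.
\item $\delta=3/4$, $p=10/n$, $q^n\lambda=1/2$, and $n$ is a large multiple of $5$.
\end{enumerate}
\end{theorem}

The network behind (i) has two hubs. Two peripheral nodes drop their links to different hubs and link to each other, which saves one link and leaves each with a backup route of length three. Part (ii) applies to every $\delta>13/25$ when $p$ is close to one. Parts (i) of the two theorems give the following dichotomy.

\begin{corollary}
Fix $p$ and $\delta$. If $\delta\le3/4$, the set of costs at which $\Eff\ne\Emp$ has measure $O(q^n)$. If $\delta>3/4$ and $p>3/(4\delta)$, it has measure $\Omega(n)$.
\end{corollary}

\section{Welfare Optimality in the Restricted Network Space}\label{sec:res}

\subsection{Balanced and Quotient Networks}

\begin{theorem}\label{thm:list}
For all $n$, $p$, $\delta$, and $c$, every network in $\Emp$ is balanced or is a quotient network.
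\end{theorem}

There are $n$ networks of each kind, and they do not depend on $p$, $\delta$, or $c$. \citet{LCL} introduce quotient networks to prove that pairwise-stable networks exist. Theorem~\ref{thm:list} explains why they also appear, with cell sizes such as $(40,40,20)$ and $(49,49,2)$, in that paper's welfare computations.

\subsection{The Algorithm}

\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item For all $n$, $p$, and $\delta$, the sets $\Emp$ for all $c>0$, together with their switching costs, can be computed in $O(n)$ arithmetic operations.
\item Under the hypotheses of Theorem~\ref{thm:main}, the same holds for the sets $\Eff$, with an implied constant that depends only on $\beta$.
\end{enumerate}
\end{theorem}

A network is returned as its cell sizes with their multiplicities, together with the graph on the nodes outside cells. In particular, for every fixed $p$ and $\delta\le3/4$, the unrestricted problem takes $O(n)$ operations. Unlike the dynamic program of \citet{LCL}, the algorithm does not compute maximal benefits at link counts that are never welfare-optimal.

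\section{Concluding Remarks}\label{sec:end}

For large networks with $\delta\le3/4$, the complete multipartite class contains the true optimum outside an exponentially short cost interval, and a bounded correction suffices inside it. Two matters remain open.

\medskip\noindent\emph{Explicit constants.}
We do not give a numerical value for $K$. The algorithm in Theorem~\ref{thm:alg}(ii) uses $K$, so that part is a statement about complexity. The algorithm in Theorem~\ref{thm:alg}(i) is fully explicit.

\medskip\noindent\emph{Networks of every size.}
We conjecture that $\Eff=\Emp$ for all $n$, $p$, and $c$ when $\delta\le2/5$, the value suggested by the five-node condition of \citet{LCL}. We have not proved this. By Proposition~\ref{prop:large}, $ps$ would be bounded by an absolute constant in any counterexample.

\appendix
\section{Proofs}\label{app}

\subsection*{Proofs for Section~\ref{sec:classes}}

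\begin{proof}[Proof of Lemma~\ref{lem:F}]
The ends of an edge $e$ are at distance two whenever they survive along with a node outside $U_e$. Given that both ends survive, the expectation of $1-\delta^{d-2}$ is therefore $q^{n-u_e}L_e=q^n\ell_e$. So an edge contributes $2p^2\delta^2(1-q^n\ell_e)$ to $W$, while a link contributes $2p^2\delta-2c$. The difference is $2p^2\delta^2q^n(\lambda-\ell_e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
(i) When the nodes outside $U_e$ fail, a path from $x$ to $y$ must leave $x$ through a private node of $x$ and reach $y$ through a private node of $y$. Survivors of both kinds exist with probability $(1-q^{u-h_x})(1-q^{u-h_y})$. The path has length at least three, and at least four under the additional condition. Dropping the factor $1-q^{u-h_y}$ gives the displayed bound.

(ii) Let $L^0$ and $L^1$ be the values of $L_e$ conditional on the failure and on the survival of $z$. Then $\ell_e(H)=r^u(qL^0+pL^1)$ and $\ell_e(H-z)=r^uqL^0$. The upper bound follows from $L^1\le L^0$. The lower bound follows from $L^1\ge q^{u-h_x}$, which holds because $x$ is isolated when its private nodes fail, and $z$ is not one of them.
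\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Deleting an edge adds a link and raises no other loss. Hence no edge has negative value. Next, delete all edges meeting $A$ and form a cell on $a$ nodes of $A$. Consider an edge disjoint from $A$. If some node of $A$ survives, its ends are now at distance two. Otherwise the surviving network is unchanged. Its loss therefore does not increase, and $F$ changes by at least $\Gamma(a)-\val(A)$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:unres}}

\begin{proof}[Proof of Lemma~\ref{lem:credit}]
Part (i) follows from Lemma~\ref{lem:loss}(i), since $1-\bar q(\rho)=p\rho$ for $0\le\rho\le1$. It gives $\rho_e\le\beta$ for $k\le2$. For $k=3$ it gives
\[
\rho_e\le2\delta p-(\delta p)^2/\delta\le2\beta-\tfrac43\beta^2<\tfrac34.
\]
Let $k\ge4$ and $\zeta=q^{k/4}$. The inequality of arithmetic and geometric means and the bound $(1-\zeta)(1+\zeta)^2\le32/27$ give
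\[
1-L_e\le\tfrac34(1-\zeta^2)^2\le\tfrac89(1-\zeta).
\]
The error bound for linear interpolation, together with $\sqrt q\,|\ln q|\le\min\{p,2/\mathrm e\}$, gives
\[
\bar q(k/4)-\zeta\le\tfrac18q(\ln q)^2\le\tfrac1{10}p\le\tfrac1{10}(1-\zeta).
\]
Hence $1-L_e\le\frac{80}{81}(1-\bar q(k/4))$. Since $1-\bar q$ is increasing, concave, and zero at zero, $\rho_e\le\frac{80}{81}\cdot\frac k4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We may assume $\beta>1/2$. Suppose there is a sequence of counterexamples with $ps\to\infty$. All estimates refer to sufficiently late terms of this sequence and are uniform over nodes and edges. Constants in $O(\cdot)$ depend only on $\beta$.

Passing to a component, with $\lambda$ unchanged, we may assume that $H$ is optimal, connected, and not complete. Then $n>s$, since otherwise $F(H)\le\frac12\sum_xf(h_x)<\Gamma(n)$. Every edge satisfies $r^{u_e}/4\le\ell_e\le\lambda$. By \eqref{eq:s} and $\ln r\ge p$,
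\[
u_e\le S:=s+1+p^{-1}\ln(4+4ps)=(1+o(1))s.
\]
Also $r^s=o(\lambda)$ by \eqref{eq:s}. Let $\tau(A)$ count the edges meeting $A$. Lemma~\ref{lem:rep} with $a=\min\{|A|,s\}$ gives
\begin{equation}\label{eq:tau}
\tau(A)\ge\tfrac12|A|^2-o(s^2)\qquad\text{whenever }|A|\le S.
\end{equation}

\medskip\noindent\emph{Step 1: an approximate cell.}
Choose $v$ to maximize $h=h_v$. Write $n=(k+\xi)s$ with $k\ge1$ an integer and $0\le\xi<1$. Comparing $H$ with $k$ cells of size $s$ and one of size $\xi s$ gives
\[
\frac hs\ge\frac{k+\xi^2}{k+\xi}-o(1)\ge\frac{1+\xi^2}{1+\xi}-o(1)\ge2\sqrt2-2-o(1).
\]
Hence $S-h\le0.21h$. For $x\in N_v$, let $a_x=|N_v\setminus N_x|$ and $a'_x=|N_x\setminus N_v|$. Then $a'_x\le\min\{a_x,S-h\}$ and
\begin{equation}\label{eq:tauv}
\tau(N_v)\le\tfrac12h^2+\sum_{x\in N_v}\bigl(a'_x-\tfrac12a_x\bigr).
\end{equation}
If $z\in N_x\setminus N_v$, then $u_{xz}\le S$ implies $|N_z\setminus N_v|\le S-h+a_x$. Applying \eqref{eq:tau} to $N_v\cup N_x$ yields
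\[
\tfrac12h^2+ha'_x-o(s^2)\le\tau(N_v)+a'_x(S-h+a_x)\le\tau(N_v)+0.42\,ha_x.
\]
Average over $x\in N_v$ and use \eqref{eq:tauv}. The terms in $a'_x$ cancel, leaving $0.08\sum a_x\le o(s^2)$. Thus $\sum a'_x\le\sum a_x=o(s^2)$ and $\tau(N_v)\le h^2/2+o(s^2)$.

If $h<s$, add any $s-h$ nodes to $N_v$. Then \eqref{eq:tau} gives $s^2/2\le h^2/2+(s-h)h+o(s^2)$, that is, $(s-h)^2=o(s^2)$. In all cases $h=s+o(s)$.

\medskip\noindent\emph{Step 2: measuring the imperfections.}
Fix $\theta\in(0,1/8)$, to be chosen small in terms of $\beta$, and let
\[
C=\{z:|N_v\setminus N_z|\le\theta s\},\qquad m=|C|,\qquad t_z=|C\setminus N_z|.
\]
Thus $t_z$ counts the links from $z$ to $C$. The bounds on $\sum a_x$ and $\sum a'_x$ show, respectively, that $N_v\setminus C$ and $C\setminus N_v$ have $o(s)$ nodes. Hence $m=s+o(s)$, and
\[
t_z\le2\theta m\quad(z\in C),\qquad t_z\ge\theta m/2\quad(z\notin C).
\]
For $x\in C$ let $b_x=|N_x\setminus C|$, and put
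\[
T=\sum_{x\in C}t_x,\quad B=\sum_{x\in C}b_x,\quad R=\sum_{x\in C}b_xt_x,\quad
Q=\sum_{z\notin C}t_z(m-t_z),\quad Z=Q+mT.
\]
By Step 1, $T$ and $B$ are $o(m^2)$. Since $B=\sum_{z\notin C}(m-t_z)$, we have $Q\ge\theta mB/2$. As $C$ is not a cell, $Z>0$.

Write $R=\sum_{z\notin C}\sum_{x\in C\cap N_z}t_x$. If $t_z\ge m/2$, the inner sum is at most $2\theta m(m-t_z)\le4\theta t_z(m-t_z)$. If $t_z<m/2$, it is at most $T\le\theta^2m^2\le4\theta t_z(m-t_z)$. So $R\le4\theta Q$. It follows that
\begin{equation}\label{eq:err}
R,\quad T,\quad\sum_{x\in C}t_x^2,\quad\text{and any term that is }o(mB)\quad\text{are all }O(\theta Z).
\end{equation}

\medskip\noindent\emph{Step 3: comparison with exact cells.}
Let $E$ be the set of the $\binom m2-T/2$ edges inside $C$. For $e=xy\in E$, put $j_e=u_e-m-\rho_e$. Then $\ell_e$ is the linear interpolation of $a\mapsto r^a$ at $m+j_e$. Since $r^{h_x}\le\ell_e\le r^{u_e}$,
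\begin{equation}\label{eq:j}
-t_x\le j_e\le u_e-m\le\min\{b_x+b_y,\,S-m\}.
\end{equation}
Let $\lambda^*=\val(C)/\binom m2$. Lemma~\ref{lem:rep} and $B=o(m^2)$ give $\lambda^*=(1+o(1))\lambda$.

Each $z\in N_x\setminus C$ has $|N_z\setminus C|\le S-m+t_x$. Hence at most $\sigma_x+\sigma_y$ edges meet $C\cup U_e$ but not $C$, where $\sigma_x=b_x(S-m+t_x)\ge0$. For $j\in\{\lfloor j_e\rfloor,\lceil j_e\rceil\}$ we have $m+j\le u_e$, so Lemma~\ref{lem:rep}, applied to $C\cup U_e$, gives
\[
\binom{m+j}2(\lambda-r^{m+j})\le\lambda^*\binom m2+\lambda(\sigma_x+\sigma_y).
\]
Here $|j|\le m/4$. Dividing, and interpolating between the two values of $j$, we obtain
\[
\frac{\lambda-\ell_e}{\lambda^*}\le1-\frac{2j_e}m+O\Bigl(\frac{|j_e|+j_e^2+\sigma_x+\sigma_y}{m^2}\Bigr).
\]
By \eqref{eq:j}, $|j_e|+j_e^2\le o(m)(b_x+b_y)+O(\theta m)t_x$. Also $\sum_x\sigma_x\le o(mB)+R$. So the error terms sum over $E$ to $O(\theta Z/m)$. Substituting into $\lambda^*\binom m2\le\sum_E(\lambda-\ell_e)+\lambda B$ gives
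\begin{equation}\label{eq:sumj}
\sum_{e\in E}j_e\le\tfrac12mB-\tfrac14mT+O(\theta Z).
\end{equation}

For $e=xy\in E$, let $\kappa_e=|C\setminus U_e|$ and $w_e=|(N_x\triangle N_y)\setminus C|$. Define the \emph{budget} of $e$ as
\[
\pi_e=\tfrac12w_e+\tfrac14(t_x+t_y).
\]
Since $u_e-m=\frac12(b_x+b_y+w_e)-\kappa_e$, we have
\[
j_e=\tfrac12(b_x+b_y)-\tfrac14(t_x+t_y)-\kappa_e+\pi_e-\rho_e.
\]
Each $x\in C$ lies in $m-1-t_x$ edges of $E$. By \eqref{eq:err}, therefore,
\[
\sum_E(b_x+b_y)=mB+O(\theta Z),\qquad\sum_E(t_x+t_y)=mT+O(\theta Z).
\]
Moreover, $\sum_E\kappa_e\le\sum_{z\in C}t_z^2=O(\theta Z)$. Finally, a node $z\notin C$ is counted in $w_e$ for each edge between $C\cap N_z$ and $C\setminus N_z$. Of these $t_z(m-t_z)$ pairs, at most $\sum_{x\in C\cap N_z}t_x$ are links, so $\sum_Ew_e\ge Q-R$. With \eqref{eq:sumj}, these estimates give
\begin{equation}\label{eq:need}
\sum_E(\pi_e-\rho_e)\le O(\theta Z),\qquad\sum_E\pi_e\ge\tfrac14Z-O(\theta Z).
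\end{equation}

\medskip\noindent\emph{Step 4: credits fall short of budgets.}
We show that there is $\eta>0$, depending only on $\beta$, such that
\begin{equation}\label{eq:have}
\sum_E\rho_e\le(1-\eta)\sum_E\pi_e+O(\theta Z).
\end{equation}
For small $\theta$ this contradicts \eqref{eq:need} and completes the proof.

Call $e=xy\in E$ \emph{bad} if $\rho_e>\gamma\pi_e$. The ends of $e$ have at most $w_e+t_x+t_y\le4\pi_e$ private nodes. By Lemma~\ref{lem:credit}, a bad edge has $\pi_e\le1/2$ and a private node at each end. It follows that
\[
w_e=0,\qquad t_x=t_y=1,\qquad\pi_e=\tfrac12,
\]
and that $x$ and $y$ have exactly one private node each, say $x'$ and $y'$, both in $C$. In particular $\rho_e\le\delta p\le\beta$.

We may assume that a bad edge exists. Then $\delta p>40/81$, so $q<0.35$ and $\bar q(3/2)<1/4$. Since $L_e\ge1/4$, every edge has credit below $3/2$.

Choose $D\ge5$ with $6/D+4\beta-2<1$. Discard a bad edge if $t_{x'},t_{y'}\le D$ and the nodes $x',y'$ are linked to each other or to a common node of $C$. At most $D^2(T+\sum_{z\in C}t_z^2)=O(\theta Z)$ edges are discarded, so their credits are covered by the error term in \eqref{eq:have}.

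Label each remaining bad edge $e=xy$ so that $t:=t_{x'}\ge t_{y'}$. Since $x'\in N_y$, the pair $e'=x'y$ belongs to $E$. For a small $\varepsilon>0$, move from $e$ to $e'$ an amount of credit equal to
\[
\tfrac1{16}+\varepsilon\quad\text{if }t\le D,\qquad\qquad\beta-\tfrac12+\varepsilon\quad\text{if }t>D.
\]
If $t\le D$, then $x'$ and $y'$ are not linked, so $\rho_e\le\delta^2\le9/16$. In both cases $e$ retains at most $\frac12-\varepsilon=(1-2\varepsilon)\pi_e$.

Consider the receiving edge $e'$, and write $w=w_{e'}$. Its budget is $\pi=w/2+(t+1)/4$. We cannot have $t=1$ and $w=0$. In that case $x$, $x'$, and $y$ would be linked to the same nodes outside $C$. Once these nodes fail, $x$ and $x'$ would be cut off from all others, giving $\rho_e=0$. Hence $\pi\ge3/4$, and $e'$ is not bad.

The edge $e'$ receives at most $\max\{t,2\}$ transfers. Indeed, if $t\ge2$, the roles of its ends are determined and $x$ is one of the $t$ nodes of $C$ linked to $x'$. If $t=1$, each end accounts for at most one transfer. We now bound the final credit of $e'$, first ignoring $\varepsilon$.
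\begin{itemize}
\item If $t>D$, it is at most $\frac32+t(\beta-\frac12)\le(6/D+4\beta-2)\pi$.
\item If $5\le t\le D$ and $w\ge1$, it is at most $\frac32+\frac t{16}\le\frac{29}{32}\pi$.
\item If $t\le4$ and $w\ge1$, Lemma~\ref{lem:credit}(ii) bounds it by $\frac\gamma4(w+t+1)+\frac14\le\frac{1+\gamma}2\pi$.
\item If $2\le t\le D$ and $w=0$, all private nodes for $e'$ lie in $C$. The only possible private node of $y$ is $y'$. It is linked to no private node of $x'$, because $e$ was not discarded. So $\rho_{e'}\le9/16$ by Lemma~\ref{lem:credit}(i), and the final credit is at most $\frac{9+t}{16}\le\frac{11}{12}\pi$.
\end{itemize}
The terms in $\varepsilon$ add at most $(t+1)\varepsilon\le4\varepsilon\pi$. For small $\varepsilon$, every edge that was not discarded thus ends with at most a fixed fraction $1-\eta$ of its budget. Transfers preserve total credit, so \eqref{eq:have} follows.
\end{proof}

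The next two proofs use the \emph{shortfall} of a node, $\Delta_x=f(s)-\sum_{y\in N_x\setminus\{x\}}(\lambda-\ell_{xy})$. For $\delta\le3/4$, Lemma~\ref{lem:loss}(i) gives
\begin{equation}\label{eq:short}
\Delta_x\ge f(s)-f(h_x)+\tfrac14\sum_{y\in N_x\setminus\{x\}}(r^{u_{xy}}-r^{h_x})\ge0,
\qquad\sum_x\Delta_x=nf(s)-2F(H).
\end{equation}
In an optimal graph $r^{h_x}\le\lambda$, so $h_x\le2s+1$ by \eqref{eq:s}.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Suppose there is a sequence of counterexamples with $p\to0$, $np\to\infty$, and $ps\le K_1$. Constants may now depend on $K_1$. For $a,a'=O(s)$ we have $r^a=\Theta(1)$ and $r^a-r^{a'}=O(p|a-a'|)$. A \emph{twin} of $x$ is a node $y\ne x$ with $N_y=N_x$. Passing to a subsequence leaves two cases.

\medskip\noindent\emph{Case 1: $s$ is bounded.}
Some edge $xy$ has $N_x\ne N_y$. Obtain $H'$ by replacing $y$ with a twin of $x$, and $H''$ by replacing $x$ with a twin of $y$. All three graphs have bounded degrees, so $\ell_e=1+pu_e+O(p^2)$ by Lemma~\ref{lem:loss}(i), and only $O(1)$ edges are affected. Together, $H'$ and $H''$ have twice as many edges as $H$.

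The sum $\sum_eu_e$ counts pairs $(e,z)$ with $z\in U_e$. Among pairs with $e\ne xy$, the counts for $H'$ and $H''$ add up to twice the count for $H$. This is immediate when $e\cup\{z\}$ contains at most one of $x,y$. When it contains both, $z\in U_e$ holds automatically, and the counts for $H',H'',H$ are $2(h_x-2)$, $2(h_y-2)$, and $h_x+h_y-4$. Therefore
\[
F(H')+F(H'')-2F(H)=p(2u_{xy}-h_x-h_y)+O(p^2)>0,
\]
contradicting optimality.

\medskip\noindent\emph{Case 2: $s\to\infty$.}
Put $\psi=pr^s=\Theta(p)$. By \eqref{eq:s}, $\lambda-r^s=(1+o(1))s\psi$. By \eqref{eq:df}, the second differences of $f$ are $-\Theta(p)$ for arguments of order at most $s$. Since $n/s\to\infty$, the balanced network with $\lfloor n/s\rfloor$ cells has cell sizes $s+i$ with $0\le i=o(s)$, and these $i$ sum to less than $s$. Its total shortfall is $\sum O(psi^2)=o(ps^3)$. Hence $\sum_x\Delta_x=o(ps^3)$ in $H$.

Let $\partial_x=\sum_{y\in N_x\setminus\{x\}}(u_{xy}-h_x)$, which is the number of edges leaving $N_x$. By \eqref{eq:short} and Markov's inequality, all but $o(s)$ nodes satisfy
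\begin{equation}\label{eq:typ}
h_x=s+o(s),\qquad\partial_x=o(s^2).
\end{equation}
Call these nodes typical.

We next extend \eqref{eq:typ} to an arbitrary node $z$. Add to $H-z$ a twin of a typical node $x\ne z$. By \eqref{eq:typ}, the new edges have total value at least $(1-o(1))s^2\psi$. Only the old edges meeting $N_x$ change their losses. An edge $yy'$ inside $N_x\setminus\{x\}$ has $u_{yy'}\le u_{xy}+u_{xy'}-h_x$, so these losses total at most $(\frac12+o(1))s^2r^s$. Each grows by a factor of at most $r$, by Lemma~\ref{lem:loss}(ii). Optimality of $H$ thus gives
\[
F(H)-F(H-z)\ge\bigl(\tfrac12-o(1)\bigr)s^2\psi.
\]

For an upper bound, let $h_z=\alpha s$, and let $N_z$ span $\omega s^2/2$ edges. Then $\omega\le\min\{\alpha^2,\alpha\}+o(1)$. We have $\ell_{zy}\ge r^{\max\{h_z,h_y\}}$, and every value is $O(s\psi)$. So the edges at $z$ have total value at most $(\alpha-\alpha(\alpha-1)_++o(1))s^2\psi$. There are $(\alpha-\omega/2+o(1))s^2$ edges that avoid $z$ and have a typical end in $N_z$. By Lemma~\ref{lem:loss}(ii), deleting $z$ lowers each of their losses by at least $(1-o(1))\psi$, and it raises no loss. Comparing the two bounds gives
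\[
\tfrac12\omega-\alpha(\alpha-1)_+\ge\tfrac12-o(1).
\]
Up to $o(1)$, the left side is at most $\alpha^2/2$ for $\alpha\le1$, and at most $\frac12-(\alpha-1)(\alpha-\frac12)$ for $\alpha\ge1$. Hence $\alpha\to1$ and $\omega\to1$, uniformly in $z$. So every $N_z$ contains only $o(s^2)$ links, and \eqref{eq:typ} holds for all nodes.

For any $x$ and $y$, a pair between $N_x\cap N_y$ and $N_y\setminus N_x$ is an edge leaving $N_x$ or a link inside $N_y$. Thus $|N_x\cap N_y|\,|N_y\setminus N_x|=o(s^2)$, and either $|N_x\cap N_y|=o(s)$ or $|N_x\triangle N_y|=o(s)$. Consequently $|N_x\cap N_y|\ge s/2$ defines an equivalence relation. Each node outside $N_x$ that is equivalent to $x$ contributes at least $s/2$ to $\partial_x$, so each class has at most $s+o(s)$ nodes.

Suppose an edge $xy$ joins two classes. Its value is at most $(1+o(1))s\psi$. Deleting it removes $y$ from $U_{xz}$ for each $z\in N_x\setminus N_y$, and likewise with $x$ and $y$ exchanged. By Lemma~\ref{lem:loss}(ii), the other losses fall by at least $(2-o(1))s\psi$ in total, a contradiction.

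Every component therefore has $m=s+o(s)$ nodes. In a given component let $t_x=m-h_x=o(s)$ and $T=\sum t_x$. Lemma~\ref{lem:loss}(i) gives
\[
\ell_{xy}\ge r^m-O\bigl(p(m-u_{xy})+p^2t_xt_y\bigr).
\]
Over the edges of the component, $\sum(m-u_{xy})\le\sum t_z^2=o(s)T$ and $\sum t_xt_y\le T^2=o(s^2)T$. Since $ps\le K_1$, the component has value at most $\Gamma(m)-(\frac12-o(1))s\psi T$. So $T=0$, and every component is a cell, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\lambda\le r^2$ was settled in Section~\ref{sec:classes}. Take $K_1$ and $K_2$ from Propositions~\ref{prop:large} and~\ref{prop:small}, and let $K\ge K_2$. Then $\Eff=\Emp$ unless
\[
\lambda>r^2,\qquad p>1/K_2,\qquad s<K_1K_2.
\]
This proves (ii). In the remaining case, \eqref{eq:s} gives $r^2<\lambda<r^K$ provided $K\ge2K_1K_2+1$. This proves (i).

For (iii), compare $H$ with $\lfloor n/s\rfloor$ cells of size $s$ and singleton cells on the other nodes. This gives $\sum\Delta_x\le sf(s)\le s^2\lambda$. Call $x$ \emph{exposed} if $u_{xy}>h_x$ for some edge $xy$. By \eqref{eq:short}, such a node has
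\[
\Delta_x\ge f(s)-f(h_x)+\tfrac14pr^{h_x+1}.
\]
If $r^{h_x+1}\ge\lambda/(2s)$, then $\Delta_x\ge p\lambda/(8s)$. Otherwise $h_x<s$ by \eqref{eq:s}, and \eqref{eq:df} gives $\Delta_x\ge f(h_x+1)-f(h_x)\ge\lambda/2$. So at most $8s^3/p$ nodes are exposed.

If $x$ is not exposed, $N_x$ is its whole component. If that component is not a cell, it contains an exposed node, which is then adjacent to $x$ in $H$. Hence at most $8s^3(2s+1)/p$ nodes lie outside cells. This number is bounded in terms of $K_1$ and $K_2$, and we enlarge $K$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:F}, maximizing welfare is equivalent to minimizing
\[
J(g)=q^n\lambda|g|+\sum_eq^n\ell_e.
\]

(i) Let the largest cell of a network in $\Emp$ have $n-k$ nodes. Since $|g|\ge nk/2$ and the empty network has $J\le n^2/2$, the number $k$ is bounded. Hence $J/n^2=\nu k+q^k/2+o(1)$. As $pq^2/2<\nu<pq/2$, the unique minimizer is $k=2$. A link between the two nodes outside the large cell adds $\nu n$ to $J$ and saves at most one. So $\Emp$ consists of the complete bipartite network with two hubs $a,b$.

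Take two other nodes $x,y$, delete the links $xb$ and $ya$, and add $xy$. For each remaining node $z$, the terms $q^n\ell_{xz}$ and $q^n\ell_{yz}$ change from $q^2$ to $q(1-\delta p^2)$. The terms for pairs of remaining nodes do not change. So $J$ changes by
\[
-\nu n+2npq(1-\delta p)+O(1)<0.
\]

(ii) For a graph $H_0$ on $a$ nodes, consider the deficit $q^4\bigl(af(3)/2-F(H_0)\bigr)$, which is additive over components. For a cell of size $a$ denote it by $d_a$. Substitution gives
\[
d_1=\frac{p(13-p)}5,\qquad d_2=\frac{p(8+4p)}5,\qquad d_3=0,\qquad d_4=\frac{d_2}2.
\]
Thus $d_1\ge d_2$, and concavity of $f$ gives $d_a\ge2d_4=d_2$ for $a\ge5$. A partition of $n\equiv2\pmod3$ has a part outside $\{3,4\}$ or at least two parts equal to $4$. Its deficit is therefore at least $d_2$.

Now let $H$ consist of a five-cycle and triangles. Each edge of the cycle has loss $r^4(1-\delta p^2)$, so the deficit is $5p(1-\delta p)$. This is less than $d_2$ exactly when $\delta p>(17-4p)/25$.

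(iii) Arrange five classes of $n/5$ nodes in a cycle, and link all pairs in consecutive classes. Then
\[
\frac{2J}{n^2}\to\frac15+\frac15\mathrm e^{-4}+\frac25\mathrm e^{-2}\Bigl(1-\frac34(1-\mathrm e^{-2})^2\Bigr)<0.2275.
\]
Consider a complete multipartite network whose largest cell has $(1-b)n$ nodes. If $b\ge1/2$, its links alone give $2J/n^2\ge1/4$. Otherwise $2J/n^2\ge G(b)-o(1)$, where
\[
G(b)=b(1-b)+(1-b)^2\mathrm e^{-10b}.
\]
On $[0.352,0.5]$ the first term exceeds $0.228$. On $[0,0.352]$ the function $G$ is convex, since $G''$ is decreasing and $G''(0.352)>0$. As $G(0.27)>0.232$ and $|G'(0.27)|<0.004$, we have $G>0.23$ there.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:res}}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
For $a\ge1$ let $\Gamma''(a)=\Gamma(a+1)-2\Gamma(a)+\Gamma(a-1)$. The expansion
\[
\binom a2r^{a}=r^2\sum_{j\ge2}\binom j2(r-1)^{j-2}\binom aj
\]
has positive third differences, so $\Gamma''$ is strictly decreasing.

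Suppose an optimal partition is neither balanced nor of quotient form. Let $M$ be its largest part and $b$ its smallest. Then $b\le M-2$, and there is another part $a$ with $b\le a\le M-1$. Moving a node from the cell of size $b$ to the cell of size $a$ cannot raise $F$. Neither can moving a node from the cell of size $M$ to the cell of size $b$. These two facts read
\[
\sum_{i=b}^{a}\Gamma''(i)\le0\le\sum_{i=b+1}^{M-1}\Gamma''(i).
\]
Since $\Gamma''$ is strictly decreasing, its average over the first range strictly exceeds its average over the second, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(i) Compute $r,r^2,\dots,r^n$. Each balanced or quotient network has at most two distinct cell sizes. By Lemma~\ref{lem:F}, its link count and its expected benefit $W(g)+2c|g|$ then take $O(1)$ operations. The link count increases with the number of cells among balanced networks, and decreases with the largest cell size among quotient networks. Merge the two lists and compute the upper concave envelope of benefit against link count in one sweep, retaining ties. This takes $O(n)$ operations. By Theorem~\ref{thm:list}, $\Emp$ consists of the candidates on the supporting line of slope $2c$, and the switching costs are half the slopes of the envelope.

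(ii) By Theorem~\ref{thm:main}(iii), an optimal $H$ is a disjoint union of cells and a graph $H_0$ on at most $K$ nodes. By additivity, the cells form an optimal partition of their nodes, so Theorem~\ref{thm:list} applies to them. There are $O(1)$ choices of $H_0$, and the losses in each take $O(1)$ operations to compute. Every choice gives two sorted lists of at most $n$ candidates. Merging all the lists and proceeding as in (i) takes $O(n)$ operations.
\end{proof}

\end{document}
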